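# A residue homotopy operator and a one-function test for the rational inversion of divergences

Claude

*Autonomous unpublished manuscript*

**Abstract.** On rational differential functions, the homotopy operator for inverting a total divergence may diverge, or may return logarithms that are not needed. A residue form of the operator is presented for any number of independent variables, together with a necessary and sufficient condition for a rational flux to exist. In two dimensions this gives an algorithm that either returns a rational flux or proves that there is none. The main theorem is a test on a single function. Suppose that the Euler operator annihilates $f$ and that the denominator of $f$ has order $M$. In one, two and three dimensions, $f$ has a rational flux if and only if its value on one general polynomial of degree $M+1$ is an ordinary divergence of rational functions. This degree is optimal. For fluxes without new poles, the test holds in every dimension. An application to conservation laws is given.

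**AMS Subject Classifications:** Primary: 68W30, 58E30; Secondary: 14F40, 37K05.

## 1. Introduction

Computing a conservation law usually ends with solving $\operatorname{Div}\mathbf F=f$, where $f$ involves unspecified functions $\mathbf u(x_1,\dots,x_n)$ and their derivatives. Poole and Hereman [1] gave explicit homotopy operators for this task when $n\le3$. Their formulas scale $\mathbf u$ by a parameter $\lambda$ and integrate over $\lambda$. They settle the case of polynomial $f$.

Two issues remain when $f$ is rational. First, scaling fails on terms of degree zero [1, 2]. One can move the base point of the homotopy [1, 3], but for $n\ge2$ the integral may then contain logarithms of algebraic functions even when a short rational flux exists. Second, the Euler operator only tests for a local smooth flux. It cannot tell whether the logarithms are avoidable. For example, it annihilates both
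$$
\frac{u_xv_y-u_yv_x}{v^2}\qquad\text{and}\qquad\frac{u_xv_y-u_yv_x}{uv},
$$
but only the first has a rational flux.

For $n=1$, rational integration was settled by Boulier *et al.* [4]. For $n\ge2$, Hydon [5] developed an inversion procedure based on partial Euler operators, which copes with many terms of degree zero and gives concise fluxes. It is guided by a ranking heuristic and does not decide whether a rational flux exists.

When $f$ depends on $\mathbf x$ alone, the question is *Picard's problem* [6]. Residues solve it for $n\le2$ [6, 7], and we know of no published algorithm for $n\ge3$. Chen, Cox and Wang [8] recently gave an exactness test for closed rational 1-forms and logarithmic primitives for closed rational $p$-forms. The fact that global obstructions to inverting $\operatorname{Div}$ lie in de Rham cohomology is classical [9, 10].

This paper addresses both issues. In Sections 3 and 4, the integral over $\lambda$ is replaced by residues, which yields a criterion and a formula for a rational flux in every dimension. Section 5 turns these into a complete algorithm for $n=2$.

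Section 6 contains the main result, Theorem 6.6. Once the Euler test is passed, all the jet variables can be eliminated by substituting one general polynomial for $\mathbf u$. This holds for arbitrary rational fluxes when $n\le3$, and for fluxes without new poles for all $n$. In particular, the three-dimensional problem is equivalent to Picard's problem in three variables.

We do not solve Picard's problem itself for $n=3$. For $n\ge4$, we do not know whether the one-function test remains valid when new poles are allowed.

## 2. Preliminary Definitions

Let $\mathbf x=(x_1,\dots,x_n)$ and $\mathbf u=(u^1,\dots,u^N)$. Derivatives are written $u^j_J$, where $J$ is a multi-index, and $e_i$ is the $i$th unit multi-index. For a field $k\subset\mathbb C$, let $K=k(\mathbf x,u^j_J)$ be the field of rational differential functions. The total derivatives and Euler operators are
$$
D_i=\frac{\partial}{\partial x_i}+\sum_{j,J}u^j_{J+e_i}\frac{\partial}{\partial u^j_J},\qquad
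\mathcal L_{u^j}=\sum_J(-D)_J\frac{\partial}{\partial u^j_J}.
$$
Partial and total derivatives extend uniquely to the algebraic closure $\overline K$. We write $f[\varphi]$ for the result of substituting $\mathbf u=\varphi(\mathbf x)$.

**Definition 2.1.** A function $f$ is *null* if $\mathcal L_{u^j}f=0$ for all $j$. A *flux* for $f$ is a vector $\mathbf F$ with $f=\operatorname{Div}\mathbf F=\sum_iD_iF^i$. A function $f\in K$ is *rationally exact* if it has a flux in $K^n$.

Rationally exact functions are null. Rational exactness does not depend on $k$. Indeed, the coefficients of a complex flux can be specialized to $\overline k$ without making a denominator zero, and the result can be averaged over its conjugates.

If $f\in k(\mathbf x)$ is rationally exact, then it has a flux in $k(\mathbf x)^n$. To see this, substitute a polynomial for $\mathbf u$ on which the denominators of the flux do not vanish identically.

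**Definition 2.2.** The *curl* of an antisymmetric $n\times n$ matrix $\theta$ is the vector $(\operatorname{Curl}\theta)^i=\sum_lD_l\theta^{il}$.

Every curl has zero divergence. For $n=2$, $\operatorname{Curl}\theta=(D_y\theta^{12},-D_x\theta^{12})$. For $n=1$ the only curl is zero.

**Definition 2.3.** Let $\eta=(\eta^1,\dots,\eta^N)$ be new dependent variables and let $\mu(J)=|J|!/J!$. Put $f'(\eta)=\sum_{j,J}\eta^j_J\,\partial f/\partial u^j_J$ and
$$
I^i(f;\eta)=\sum_{j,J,L}\frac{\mu(J)\mu(L)}{\mu(J+L+e_i)}\;\eta^j_J\,(-D)_L\frac{\partial f}{\partial u^j_{J+L+e_i}}. \tag{1}
$$

For $\eta=\mathbf u$ and $n\le3$, these are the integrands of [1]. They satisfy the usual first variation formula.

**Lemma 2.4.** $f'(\eta)=\sum_j\eta^j\mathcal L_{u^j}f+\operatorname{Div}\mathbf I(f;\eta)$.

*Proof.* Write $D_P=D_{i_1}\cdots D_{i_p}$. For any $g$, telescoping gives
$$
\eta^j_Pg-\eta^j(-D)_Pg=\sum_{t=1}^pD_{i_t}\Big((D_{i_1}\cdots D_{i_{t-1}}\eta^j)\,(-D_{i_{t+1}})\cdots(-D_{i_p})g\Big).
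$$
Average over the $\mu(P)$ distinct words $i_1\cdots i_p$. Exactly $\mu(J)\mu(L)$ of them consist of a word of type $J$, the letter $i$, and a word of type $L$. Now take $g=\partial f/\partial u^j_P$ and sum over $j$ and $P$. ∎

## 3. Inverting Divergences Using the Residue Homotopy Operator

Let $f\in k[\mathbf x,u^j_J,1/Q]$ be null, where $Q$ is a nonzero differential polynomial. A vector of polynomials $\varphi(\mathbf x)$ is *admissible* if $Q[\varphi]\not\equiv0$. Such vectors exist, because a polynomial can have any prescribed finite jet at a point.

For $g\in K$, put $g_\lambda=g[\varphi+\lambda(\mathbf u-\varphi)]\in K(\lambda)$. The substitution
$$
g\mapsto g_\lambda\quad(g\in K),\qquad \eta^j_J\mapsto u^j_J-\varphi^j_J \tag{2}
$$
commutes with every $D_i$ and sends $g'(\eta)$ to $\partial_\lambda g_\lambda$. Let $\mathcal I(\lambda)$ be the image of $\mathbf I(f;\eta)$ under (2). Partial fractions in $\lambda$ give
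$$
\mathcal I(\lambda)=\partial_\lambda\mathbf R(\lambda)+\sum_a\frac{\mathbf r_a}{\lambda-a}. \tag{3}
$$
Here $a$ runs over the distinct roots of $Q_\lambda$ in $\overline K$, the residue $\mathbf r_a$ lies in $K(a)^n$, and $\mathbf R\in K(\lambda)^n$ has finite poles only at these roots. No root is $0$ or $1$, since $Q[\varphi]$ and $Q$ are nonzero.

The homotopy integral based at $\varphi$, as in [3], is therefore locally
$$
\int_0^1\mathcal I\,d\lambda=\mathbf R(1)-\mathbf R(0)+\sum_a\mathbf r_a\log(1-1/a). \tag{4}
$$
When the residues are curls, the logarithms can be removed by subtracting a curl.

**Definition 3.1.** Suppose that $\mathbf r_a=\operatorname{Curl}\theta_a$ for every $a$, with the entries of $\theta_a$ in $K(a)$. Choose $\theta_a$ for one root of each irreducible factor of $Q_\lambda$, and use its conjugates for the other roots. The *residue homotopy operator* has components
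$$
\mathcal H^if=R^i(1)-R^i(0)-\sum_a\sum_l\theta_a^{il}\,\frac{D_la}{a(a-1)}. \tag{5}
$$

The sum over $a$ is a sum of traces, so $\mathcal Hf\in K^n$. The next section shows that $\operatorname{Div}\mathcal Hf=f-f[\varphi]$, and that the $\theta_a$ exist whenever $f$ is rationally exact.

We first give two examples of the form $f=g(u,v)(u_xv_y-u_yv_x)$, with constant $\varphi=(u_0,v_0)$. Then $f[\varphi]=0$ and
$$
\mathcal I=\lambda g_\lambda\mathbf W,\qquad 
\mathbf W=\big((u-u_0)v_y-(v-v_0)u_y,\;(v-v_0)u_x-(u-u_0)v_x\big).
$$

**Example 3.2.** Let $g=v^{-2}$, so that $f$ has degree zero, and take $\varphi=(0,1)$. The only root is $a=1/(1-v)$, and
$$
\mathbf R=\frac{\mathbf W}{(v-1)^2(1+\lambda(v-1))},\qquad \mathbf r_a=\frac{\mathbf W}{(v-1)^2}.
$$
The shifted homotopy (4) returns
$$
-\frac{\mathbf W}{v(v-1)}+\frac{\mathbf W\log v}{(v-1)^2}.
$$
However, $\mathbf r_a$ is a curl with $\theta_a^{12}=-u/(v-1)$, and (5) gives $\mathcal Hf=(u_y/v,\,-u_x/v)$.

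**Example 3.3.** Let $g=1/Q$ with $Q=1+u-v^2$, and take $\varphi=0$. The roots satisfy $1+au-a^2v^2=0$. Here $\mathbf R=0$ and $\mathbf r_a=a\mathbf W/(u-2av^2)$, so the operator of [1] returns logarithms of expressions in $\sqrt{u^2+4v^2}$.

Implicit differentiation shows that one can take $\theta^{12}_a=av$. Since $\prod_a(1-a)=-Q/v^2$, formula (5) gives
$$
\mathcal Hf=\Big(2v_y-\frac{vD_yQ}{Q},\;\frac{vD_xQ}{Q}-2v_x\Big).
$$

## 4. The Residue Criterion

Two known facts are needed; compare [11] for the first and [7, Proposition 3] for the second. Their short proofs are included.

**Lemma 4.1.** Let the components of $\mathbf X$ be linear forms in the $\eta^j_J$ with coefficients in $K$. If $\operatorname{Div}\mathbf X=0$, then $\mathbf X=\operatorname{Curl}\Theta$, where the entries of $\Theta$ are linear forms of the same kind.

*Proof.* Treat each $\eta^j$ separately, and let $d$ be its order in $\mathbf X$. Let $\sigma^i(\xi)$ be the part of $X^i$ of order $d$, with $\eta^j_J$ replaced by $\xi^J$. The terms of order $d+1$ in $\operatorname{Div}\mathbf X$ give $\sum_i\xi_i\sigma^i=0$.

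If $d=0$, this forces $\sigma=0$. Otherwise put
$$
\tau^{il}=\frac1{d+1}\Big(\frac{\partial\sigma^i}{\partial\xi_l}-\frac{\partial\sigma^l}{\partial\xi_i}\Big).
$$
Euler's identity and the derivative of $\sum_l\xi_l\sigma^l=0$ give $\sum_l\xi_l\tau^{il}=\sigma^i$. Subtracting the curl of the linear forms with symbol $\tau$ lowers $d$, and induction applies. ∎

**Lemma 4.2.** For $a\in\overline K$, the map $\operatorname{Res}_{\lambda=a}:K(\lambda)\to K(a)$ annihilates $\lambda$-derivatives and commutes with each $D_i$.

*Proof.* Expand in powers of $\lambda-a$. The first claim is immediate. For the second, note that
$$
D_i\big(c(\lambda-a)^m\big)=(D_ic)(\lambda-a)^m-mc(D_ia)(\lambda-a)^{m-1},
$$
and that the last term never has a residue. ∎

**Theorem 4.3.** Let $f\in K$ be null and let $\varphi$ be any admissible vector. Then $f$ is rationally exact if and only if

(A) $f[\varphi]$ is rationally exact, and

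(B) every $\mathbf r_a$ is the curl of a matrix with entries in $K(a)$.

In that case $f=\operatorname{Div}(\mathcal Hf+\mathbf G)$, where $\mathbf G\in k(\mathbf x)^n$ is a flux for $f[\varphi]$.

*Proof.* Applying (2) to Lemma 2.4 gives $\partial_\lambda f_\lambda=\operatorname{Div}\mathcal I$. By Lemma 4.2, $\operatorname{Div}\mathbf r_a=0$. Put $s_a=\sum_ir_a^iD_ia$. Then (3) yields
$$
\partial_\lambda f_\lambda=\partial_\lambda\operatorname{Div}\mathbf R+\sum_a\frac{s_a}{(\lambda-a)^2}.
$$
Hence $f_\lambda-\operatorname{Div}\mathbf R+\sum_as_a/(\lambda-a)$ is independent of $\lambda$. Comparing $\lambda=1$ with $\lambda=0$ gives
$$
f=f[\varphi]+\operatorname{Div}\big(\mathbf R(1)-\mathbf R(0)\big)+\sum_a\frac{s_a}{a(a-1)}. \tag{6}
$$

Assume (B), and write $b_l=D_la/(a(a-1))$. Since $D_ib_l=D_lb_i$ and $\theta_a$ is antisymmetric,
$$
-\sum_{i,l}D_i(\theta_a^{il}b_l)=\sum_{l}r_a^lb_l=\frac{s_a}{a(a-1)}.
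$$
Thus (6) becomes
$$
f=f[\varphi]+\operatorname{Div}\mathcal Hf. \tag{7}
$$
This proves that (A) and (B) are sufficient, and gives the stated flux.

Conversely, let $f=\operatorname{Div}\mathbf F$ with $\mathbf F\in K^n$. By Lemma 2.4, the vector $\mathbf I(f;\eta)-\mathbf F'(\eta)$ has zero divergence. By Lemma 4.1 it is a curl. Applying (2) gives
$$
\mathcal I=\partial_\lambda\mathbf F_\lambda+\operatorname{Curl}\Theta(\lambda),
$$
with the entries of $\Theta(\lambda)$ in $K(\lambda)$. Taking residues gives $\mathbf r_a=\operatorname{Curl}(\operatorname{Res}_{\lambda=a}\Theta)$, which is (B). Then (7) holds, and (A) follows. ∎

Note that (A) is necessary even when the given flux $\mathbf F$ is undefined on $\varphi$.

**Example 4.4.** The function $1/(x_1\cdots x_n)$ is not rationally exact, because this monomial cannot occur in the iterated Laurent expansion of a partial derivative. Taking $\varphi=(x,y)$ therefore shows that $(u_xv_y-u_yv_x)/(uv)$ has no rational flux of any order.

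## 5. Removing Logarithmic Curl Terms

In two dimensions both conditions of Theorem 4.3 can be decided. We use the following classical fact [12]. Over a finitely generated field of characteristic zero, one can decide whether an algebraic function of one variable has an algebraic antiderivative, and compute one if it does.

**Theorem 5.1.** Let $n=2$ and let $k$ be finitely generated over $\mathbb Q$. There is an algorithm which, given any $f\in K$, returns a flux in $K^2$ or proves that none exists.

*Proof.* Reject $f$ if it is not null. Otherwise choose an admissible $\varphi$ and compute (3).

By [7, Lemma 4], condition (A) holds if and only if every residue of $f[\varphi]$ with respect to $y$ has an algebraic antiderivative with respect to $x$. This is decidable, and the proof of that lemma constructs $\mathbf G$.

Condition (B) asks, for each residue $\mathbf r=\mathbf r_a$, for a scalar $\theta\in K(a)$ such that
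$$
D_x\theta=-r^2,\qquad D_y\theta=r^1. \tag{8}
$$
As in the line integral formula of [5], these equations determine all partial derivatives of $\theta$. Indeed,
$$
\frac{\partial(D_x\theta)}{\partial u^j_{J+e_1}}=D_x\frac{\partial\theta}{\partial u^j_{J+e_1}}+\frac{\partial\theta}{\partial u^j_J}.
$$
Iterating this identity shows that (8) implies
$$
\begin{gathered}
\frac{\partial\theta}{\partial u^j_J}=\gamma^j_J:=-\sum_{m\ge0}(-D_x)^m\frac{\partial r^2}{\partial u^j_{J+(m+1)e_1}},\\
\frac{\partial\theta}{\partial x}=-r^2-\sum_{j,J}u^j_{J+e_1}\gamma^j_J,\qquad
\frac{\partial\theta}{\partial y}=r^1-\sum_{j,J}u^j_{J+e_2}\gamma^j_J .
\end{gathered}\tag{9}
$$
Conversely, (9) implies (8) by the definition of $D_x$ and $D_y$.

Only finitely many $\gamma^j_J$ are nonzero. Also, if a partial derivative annihilates an algebraic function, then its monic minimal polynomial is free of that variable. So (9) reduces to a finite system
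$$
\partial\theta/\partial z_i=g_i,\qquad 1\le i\le p,
$$
where the $z_i$ are among $x,y,u^j_J$, and both the $g_i$ and the unknown $\theta$ are algebraic over $k(z_1,\dots,z_p)$.

We solve this system by induction on $p$. If $g_p$ has no algebraic antiderivative in $z_p$, there is no solution. Otherwise let $\theta_p$ be one. For any solution, $\theta-\theta_p$ is free of $z_p$. Hence the functions $g_i-\partial\theta_p/\partial z_i$, $i<p$, must be free of $z_p$. If they are, they define a system of the same kind in $p-1$ variables.

If a solution is found, its normalized trace to $K(a)$ is again a solution. Theorem 4.3 now gives the answer and, when it exists, the flux. ∎

## 6. Testing Exactness on One Function

We now show that for $n\le3$ and general $\varphi$, condition (A) alone is sufficient. In this section $k=\mathbb C$. Varieties are complex, and $H^q$ denotes singular cohomology with complex coefficients unless stated otherwise.

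Fix $M\ge0$. Let $\mathcal J=\mathbb C^{n+r}$ be the space with coordinates $\mathbf x$ and $u^j_J$, $|J|\le M$, so that $r=N\binom{n+M}{n}$. Let $B$ be the space of vectors $\varphi$ of polynomials of degree at most $M+1$. *General* means outside a proper algebraic subset of $B$.

The *jet graph* of $\varphi$ is $\{u^j_J=\varphi^j_J(\mathbf x)\}\subset\mathcal J$. For a morphism $\pi:V\to\mathcal J$, let $V_\varphi$ be the preimage of this graph.

The degree $M+1$ is special because one change of coordinates makes all these graphs linear. This is an affine form of the classical splitting of jet bundles on projective space.

**Lemma 6.1.** The functions $\mathbf x$ and
$$
\zeta^j_J=\sum_{|L|\le M-|J|}(M+1-|J|-|L|)\frac{(-\mathbf x)^L}{L!}\,u^j_{J+L}
$$
define a polynomial automorphism of $\mathcal J$. In these coordinates, the jet graph of $\varphi\in B$ is
$$
\zeta^j_J=(M+1-|J|)\,\varphi^j_J(0)+\sum_ix_i\,\varphi^j_{J+e_i}(0). \tag{10}
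$$

*Proof.* The substitution is triangular, with nonzero constants $d=M+1-|J|$ on the diagonal. Put $h(t)=\varphi^j_J((1-t)\mathbf x)$. Since $\deg\varphi^j_J\le d$, Taylor's formula gives
$$
h(t)=\sum_{|L|\le d}t^{|L|}\frac{(-\mathbf x)^L}{L!}\varphi^j_{J+L}(\mathbf x).
$$
On the graph, therefore, $\zeta^j_J=d\,h(1)-h'(1)$. This equals the right side of (10). ∎

The next lemma is a Lefschetz theorem for jet graphs. The planes (10) form a special family, so the theorem for generic planes [13] cannot simply be quoted. We use its standard proof by perverse sheaves (compare [14]), after checking that the family is large enough, even at infinity.

**Lemma 6.2.** Let $V$ be a smooth affine variety of pure dimension $m$, and let $\pi:V\to\mathcal J$ be a morphism with finite fibres. For general $\varphi\in B$, the map $\pi$ is transverse to the jet graph, and the restriction $H^q(V)\to H^q(V_\varphi)$ is injective for $q\le m-r$.

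*Proof.* Embed $\mathcal J$ in $\mathbb P=\mathbb P^{n+r}$, with homogeneous coordinates $[x_0:\mathbf x:\zeta]$. Define $\epsilon:B\times\mathbb P^n\to\mathbb P$ by $\epsilon(\varphi,[x_0:\mathbf x])=[x_0:\mathbf x:\zeta]$, where
$$
\zeta^j_J=(M+1-|J|)\,\varphi^j_J(0)\,x_0+\sum_ix_i\,\varphi^j_{J+e_i}(0).
$$
The image $S_\varphi$ of $\{\varphi\}\times\mathbb P^n$ is the closure of the jet graph. It is a linear subspace of codimension $r$.

For fixed $(x_0,\mathbf x)\ne0$, the linear map $\varphi\mapsto\zeta$ is onto $\mathbb C^r$. If $x_0\ne0$, this follows from triangularity. If $x_0=0$, then $\zeta$ lists the derivatives at the origin of the derivative of $\varphi$ in the fixed direction $\mathbf x$, and every polynomial of degree at most $M$ is such a directional derivative. Hence $\epsilon$ is a submersion.

It follows that $\mathcal V=V\times_{\mathbb P}(B\times\mathbb P^n)$ is smooth. Its fibre over $\varphi$ is $V_\varphi$. Generic smoothness of $\mathcal V\to B$ gives the transversality.

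The morphism $\pi:V\to\mathbb P$ is affine and quasi-finite, so $\mathcal F=R\pi_*\mathbb C_V[m]$ is perverse [15, §4.1]. By smooth base change, $\epsilon^*\mathcal F$ is the derived direct image of $\mathbb C_{\mathcal V}[m]$ on $B\times\mathbb P^n$. By generic base change [16, Théorème 1.9], this direct image commutes with restriction to the fibre over a general $\varphi$. Thus
$$
H^{q-m}(\mathbb P,\mathcal F)=H^q(V),\qquad H^{q-m}(S_\varphi,\mathcal F|_{S_\varphi})=H^q(V_\varphi),
$$
compatibly with restriction.

Artin's vanishing theorem states that $H^i_c(W,\mathcal F)=0$ for $i<0$ when $W$ is affine and $\mathcal F$ is perverse [15, §4.1]. The set $\mathbb P\setminus S_\varphi$ is a union of $r$ complements of hyperplanes, all of whose intersections are affine. The Mayer–Vietoris sequence therefore gives $H^i_c(\mathbb P\setminus S_\varphi,\mathcal F)=0$ for $i\le-r$. The exact sequence
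$$
H^i_c(\mathbb P\setminus S_\varphi,\mathcal F)\to H^i(\mathbb P,\mathcal F)\to H^i(S_\varphi,\mathcal F|_{S_\varphi})
$$
with $i=q-m$ completes the proof. ∎

Next we attach a cohomology class to a null function, by the standard argument in the variational bicomplex [9, 10]. For an affine variety $V$ étale over $\mathcal J$, put
$$
A(V)=\mathcal O(V)[u^j_J:|J|>M].
$$
All partial and total derivatives act on this ring. The main case is $V=\{Q\ne0\}$, for which $A(V)=\mathbb C[\mathbf x,u^j_J,1/Q]$. Write $d\mathbf x=dx_1\wedge\dots\wedge dx_n$.

**Lemma 6.3.** For every null $f\in A(V)$ there is a class $\alpha\in H^n(V)$ with the following properties.

1. For each $\varphi\in B$, the restriction of $\alpha$ to $V_\varphi$ is the class of $f[\varphi]\,d\mathbf x$.
2. If $\alpha$ vanishes on an affine Zariski-open set $V'\subset V$, then $f$ has a flux in $A(V')^n$.

*Proof.* Let $\kappa^j_J=du^j_J-\sum_iu^j_{J+e_i}dx_i$. Let $\Omega^{p,s}$ consist of the forms over $A(V)$ of degree $p$ in the $dx_i$ and degree $s$ in the $\kappa^j_J$. Then $d=d_H+d_V$, where $d_H$ raises $p$ and $d_V$ raises $s$.

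For $s\ge1$, the complex $(\Omega^{\bullet,s},d_H)$ is exact in degrees $p<n$. To see this, filter by the total order $|J_1|+\dots+|J_s|$ of the $\kappa$'s. Represent $\kappa^{j_1}_{J_1}\wedge\dots\wedge\kappa^{j_s}_{J_s}$ by the antisymmetrization of the vector-valued monomial $\xi_1^{J_1}\cdots\xi_s^{J_s}$. The leading part of $d_H$ is then exterior multiplication by $\sum_i(\xi_{1i}+\dots+\xi_{si})\,dx_i$. This is the Koszul complex of $n$ independent linear forms, which is exact in degrees below $n$. Antisymmetrization preserves exactness, and induction on the total order proves the claim.

Put $\omega_0=f\,d\mathbf x$. Lemma 2.4, with $\kappa$ in place of $\eta$, gives $d_V\omega_0=-d_H\omega_1$ for some $\omega_1\in\Omega^{n-1,1}$. Then $d_Hd_V\omega_1=0$. Repeated use of exactness gives $\omega_s\in\Omega^{n-s,s}$ with $d_V\omega_{s-1}=-d_H\omega_s$, and finally $d_V\omega_n=0$. So $\omega=\omega_0+\dots+\omega_n$ is closed.

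The form $\omega$ is regular on $V\times\mathbb C^\nu$, where $\mathbb C^\nu$ carries finitely many higher derivatives. It defines $\alpha\in H^n(V\times\mathbb C^\nu)=H^n(V)$. The $\kappa^j_J$ vanish on the jets of $\varphi$, which gives property 1.

Suppose $\alpha$ vanishes on $V'$. Regular forms compute the cohomology of a smooth affine variety [17], so $\omega=d\beta$ with $\beta$ regular on $V'\times\mathbb C^\nu$. The component of bidegree $(n,0)$ reads $f\,d\mathbf x=d_H\beta^{n-1,0}$. This is property 2. ∎

Two more lemmas deal with new poles. Call a cohomology class *generically zero* if it vanishes on a dense Zariski-open subset.

**Lemma 6.4.** Let $V$ and $V'$ be smooth quasi-projective varieties.

1. A generically zero class in $H^1(V)$ is zero. The generically zero classes in $H^2(V)$ are the linear combinations of divisor classes.
2. Suppose a morphism $\iota:V'\to V$ induces an injection on $H^2$. If $\beta\in H^2(V)$ and $\iota^*\beta$ is generically zero, then so is $\beta$.

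*Proof.* For a nowhere dense subvariety $Z$, the kernel of restriction to $V\setminus Z$ is the image of $H^q_Z(V)$. This group is zero for $q=1$. For $q=2$ it is spanned by the classes of the components of $Z$ of codimension one. This proves part 1.

For part 2, let $T(V)\subset H^2(V,\mathbb Q)$ be the span of the divisor classes. It is a substructure of the mixed Hodge structure [18], and is pure of type $(1,1)$.

Conversely, any such substructure lies in $W_2H^2(V,\mathbb Q)$, which is the image of $H^2(\overline V,\mathbb Q)$ for a smooth projective compactification $\overline V$ [18, 3.2.17]. Polarizable Hodge structures are semisimple, so the substructure lifts to rational $(1,1)$-classes on $\overline V$. By the Lefschetz $(1,1)$ theorem, it lies in $T(V)$.

Now $(\iota^*)^{-1}T(V')$ is a substructure that embeds in $T(V')$. It is therefore pure of type $(1,1)$, and so lies in $T(V)$. Tensor with $\mathbb C$ and use part 1. ∎

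**Lemma 6.5.** If $Z\subset\mathbb C^m$ is a closed subvariety of codimension at least two, then every class in $H^q(\mathbb C^m\setminus Z)$ with $q\ge1$ is generically zero.

*Proof.* Use induction on $m$. For $m\le1$, the set $Z$ is empty. Otherwise, choose $c$ so that $Z$ meets $\mathbb C^{m-1}\times\{c\}$ in codimension at least two. By induction, the class vanishes on $W\times\{c\}$ for a dense open $W\subset\mathbb C^{m-1}$. Since $\dim Z\le m-2$, we can shrink $W$ to avoid the projection of $Z$. The class then vanishes on $W\times\mathbb C$, which deformation retracts onto $W\times\{c\}$. ∎

We can now prove the main theorem.

**Theorem 6.6.** Let $Q$ be a nonzero differential polynomial of order at most $M$. There is a dense Zariski-open set $B_Q\subset B$ of admissible vectors, depending only on $Q$, with the following properties. Let $\varphi\in B_Q$, and let $f\in\mathbb C[\mathbf x,u^j_J,1/Q]$ be null, of any order.

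(a) For every $n$, the function $f$ has a flux with entries in $\mathbb C[\mathbf x,u^j_J,1/Q]$ if and only if $f[\varphi]$ has a flux with entries in $\mathbb C[\mathbf x,1/Q[\varphi]]$.

(b) For $n\le3$, the function $f$ is rationally exact if and only if $f[\varphi]$ is rationally exact.

(c) For $n\le2$, the conditions in (a) and (b) are equivalent. Thus new poles are never needed.

*Proof.* Let $U=\{Q\ne0\}\subset\mathcal J$. Let $E$ be a dense, smooth, affine open subset of the reduced hypersurface $\{Q=0\}$. Choose $B_Q$ to consist of admissible vectors for which Lemma 6.2 holds for both $U$ and $E$. Then the restrictions
$$
H^n(U)\to H^n(U_\varphi),\qquad H^{n-1}(E)\to H^{n-1}(E_\varphi) \tag{11}
$$
are injective. Let $\alpha\in H^n(U)$ be the class given by Lemma 6.3, and let $\alpha_\varphi$ be its restriction to $U_\varphi=\{Q[\varphi]\neq0\}\subset\mathbb C^n$.

The "only if" part of (a) follows by substitution. That of (b) follows from Theorem 4.3.

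If $f[\varphi]$ has a flux regular on $U_\varphi$, then $\alpha_\varphi=0$. By (11), $\alpha=0$. Lemma 6.3 then gives a flux in $A(U)^n$, which proves (a).

Now suppose only that $f[\varphi]$ is rationally exact. Then $\alpha_\varphi$ vanishes on $U_\varphi\setminus Z$, where $Z\subset U_\varphi$ is the set of poles of a flux.

Let $n\le2$. Every divisor on $U_\varphi$ is principal, so Lemma 6.4(1) gives $\alpha_\varphi=0$. As before, $f$ has a flux in $A(U)^n$. This proves (c), and (b) for $n\le2$.

Finally, let $n=3$. The set $Y=U\cup E$ is open in $\mathcal J$ and contains $E$ as a smooth closed divisor. Its Gysin sequence is
$$
H^3(Y)\to H^3(U)\xrightarrow{\ \operatorname{res}\ }H^2(E). \tag{12}
$$
The jet graph is transverse to $E$, so $\operatorname{res}\alpha$ restricts to $\operatorname{res}\alpha_\varphi$ on the surface $E_\varphi$.

Let $\overline Z$ be the closure of $Z$ in $Y_\varphi$. Since $\dim Z\le2$, the boundary $\overline Z\cap E_\varphi$ has dimension at most one. The Gysin sequence of $Y_\varphi\setminus\overline Z$ shows that $\operatorname{res}\alpha_\varphi$ vanishes on the dense open set $E_\varphi\setminus\overline Z$. By (11) and Lemma 6.4(2), $\operatorname{res}\alpha$ vanishes on a dense open set $E'\subset E$.

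Apply (12) with $E'$ in place of $E$. It shows that $\alpha$ extends to $U\cup E'$, whose complement in $\mathcal J$ has codimension at least two. By Lemma 6.5, $\alpha$ vanishes on a dense open subset of $U$, which may be taken affine. Lemma 6.3 gives a rational flux. ∎

The next two examples show the limits of the theorem.

**Example 6.7.** The degree $M+1$ cannot be lowered. Let $N=n$, fix $J$ with $|J|=M$, and put
$$
f=\frac{\det(D_iu^j_J)}{u^1_J\cdots u^n_J}.
$$
This is a Jacobian of logarithms, so it is null. It vanishes on every admissible $\varphi$ of degree at most $M$. But if $\varphi^j_J=x_j$, then $f[\varphi]=1/(x_1\cdots x_n)$. By Theorem 4.3 and Example 4.4, $f$ is not rationally exact.

**Example 6.8.** Part (c) fails for $n=3$, a phenomenon Picard observed for ordinary rational functions [6]. Let $Q=uv+w^2-1$, and let $\nabla$ be the total gradient. Then
$$
f=\frac{\nabla u\cdot(\nabla v\times\nabla w)}{Q}=\operatorname{Div}\Big(\frac{w\,\nabla Q\times\nabla v}{Qv}\Big).
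$$
A flux with poles only on $Q=0$ would make $dx\wedge dy\wedge dz/(xy+z^2-1)$ exact off the quadric. After the substitution $x=s+\mathrm it$, $y=s-\mathrm it$, the residue of this form restricts to a nonzero multiple of the area form on the real unit sphere. So the form is not exact there, and a new pole is unavoidable.

## 7. Extending the Applicability of the Test

The set $B_Q$ is not explicit, but it need not be known in order to apply Theorem 6.6.

**Corollary 7.1.** Let $k$ be a number field.

1. For $n=3$, deciding rational exactness in $K$ is Turing equivalent to Picard's problem in $k(x_1,x_2,x_3)$.
2. For every $n$, one can decide whether $f\in k[\mathbf x,u^j_J,1/Q]$ has a flux in the same ring. It suffices to perform the Euler test and one de Rham computation in $n$ variables.

In both cases a flux can be computed when one exists.

*Proof.* Picard's problem is a special case of the problem in part 1. Conversely, let $f$ be null, and run two searches in parallel. The first enumerates $K^3$, looking for a flux. The second enumerates admissible $\varphi\in B$ with integer coefficients, and submits each $f[\varphi]$ to an oracle for Picard's problem.

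By Theorem 4.3, any negative answer proves that $f$ is not rationally exact. Integer points are Zariski dense in $B$, so the second search eventually reaches $B_Q$. By Theorem 6.6(b), one of the searches terminates.

For part 2, give $\varphi$ indeterminate coefficients $c$, and put $P=k(c)[\mathbf x,1/Q[\varphi]]$. The integration algorithm for $D$-modules [19] computes the quotient $P/\sum_i\partial_iP$ and the class of $f[\varphi]$ in it.

The field $k(c)$ can be embedded in $\mathbb C$ so that $\varphi\in B_Q$. The existence of a flux with prescribed poles is a linear problem, so it is unaffected by extending the constants. Theorem 6.6(a) therefore applies. When a flux exists, it is found by undetermined coefficients of increasing order, degree and pole order. ∎

**Remark 7.2.** The proof of Theorem 6.6(a) uses only that $U$ is affine and étale over $\mathcal J$. For any such $V$ and general $\varphi\in B$, a null $f\in A(V)$ therefore has a flux in $A(V)^n$ if and only if $f[\varphi]\,d\mathbf x$ is exact on $V_\varphi$. This covers algebraic integrands, such as those involving $\sqrt{1+u_x^2+u_y^2}$.

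When $f$ is free of $\mathbf x$, one often wants a flux with the same property. This question reduces to the previous one.

**Theorem 7.3.** Let $f\in K_0=k(u^j_J)$. Change the independent variables to $z_i=e^{x_i}$, so that $D_i=z_iD_{z_i}$. Then $f$ has a flux in $K_0^n$ if and only if $\tilde f=f/(z_1\cdots z_n)$ is rationally exact in the variables $\mathbf z$.

*Proof.* The field of rational differential functions in the new variables is $K_0(\mathbf z)$. Moreover,
$$
\frac{D_iF^i}{z_1\cdots z_n}=D_{z_i}\Big(\frac{z_iF^i}{z_1\cdots z_n}\Big).
$$
So $\tilde f$ is rationally exact if and only if $f=\sum_iD_iF^i$ with $F^i\in K_0(\mathbf z)$.

Expand such a flux in iterated Laurent series in $\mathbf z$. Since $D_i(c\,\mathbf z^m)=(D_ic+m_ic)\mathbf z^m$ for $c\in K_0$, the constant terms form a flux in $K_0^n$. The converse is immediate. ∎

**Example 7.4.** For $n=2$, the function $u_x/u$ has the rational flux $(-yu_y/u,\;yu_x/u)$. Here $\tilde f=u_{z_1}/(z_2u)$, which equals $1/(z_1z_2)$ on $u=z_1$. Hence every rational flux for $u_x/u$ depends explicitly on the independent variables.

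## 8. Application: Rational Conservation Laws of Nonlinear PDEs

A conservation law of a system $\Delta=0$ has the characteristic form
$$
\Lambda\cdot\Delta=D_t\rho+\operatorname{Div}\mathbf J,
$$
where $\Lambda$ is the multiplier. Counting $t$ among the independent variables, the results above apply to $f=\Lambda\cdot\Delta$. For a rational system in $(1+1)$ dimensions and a rational multiplier, Theorem 5.1 decides whether $\rho$ and $J$ can be taken rational, and computes them if so.

As an illustration, consider the Hamiltonian system
$$
g(u,v)\,u_t=\mathcal L_vh,\qquad g(u,v)\,v_t=-\mathcal L_uh.
$$
Here $g\neq0$ is rational, and $h$ is any rational function of $u$, $v$ and their $x$-derivatives. Momentum corresponds to
$$
f=v_x(gu_t-\mathcal L_vh)-u_x(gv_t+\mathcal L_uh).
$$
Lemma 2.4 with $\eta=\mathbf u_x$ gives
$$
f=g\,(u_tv_x-u_xv_t)-D_x\big(h-I(h;\mathbf u_x)\big).
$$
So $f$ is rationally exact if and only if its first term is.

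Apply Theorem 4.3 to that term, with $\varphi=(t,x)$. It shows that rational exactness requires $g=\partial_uG_1+\partial_vG_2$ for some $G_1,G_2\in k(u,v)$. Conversely, such $G_1$ and $G_2$ give
$$
\rho=G_1v_x-G_2u_x,\qquad J=G_2u_t-G_1v_t-h+I(h;\mathbf u_x).
$$

The choice $g=(1+uv)^{-2}$ occurs, up to a constant factor, for the Heisenberg ferromagnet in stereographic coordinates. It gives $\rho=uv_x/(1+uv)$. For the log-canonical structure $g=1/(uv)$, Example 4.4 shows that $f$ has no rational density–flux pair of any order, whatever the Hamiltonian.
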